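\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bz}{\bar z}
\DeclareMathOperator*{\Res}{Res}

\title{\scshape Conformally Soft Theorem for\\ Clusters of Gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Weinberg's soft theorem fixes the residue of a celestial amplitude when the conformal dimension of one graviton reaches $1$. We extend this statement to sets $S$ of arbitrarily many gravitons. For tree-level $2\to n-2$ scattering with any $n$ and any helicities, we prove that the celestial amplitude at separated points is meromorphic in all the dimensions, with at most simple poles at $\sum_{i\in S}\Delta_i=1,0,-1,\dots$. The poles at $2,\dots,|S|$ allowed by power counting are absent. The residue at $1$ factorizes, and its universal soft factor is the Mellin transform of the eikonal phase in the nonlinear field of $S$. The residue at $0$ is a universal first-order differential operator acting on the remaining amplitude. If $S$ contains both helicities and the remaining amplitude is nonzero, every listed pole occurs. These results persist under local higher-curvature corrections.
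\end{abstract}

\tableofcontents

\section{Introduction}

A Mellin transform in the external energies turns a massless scattering amplitude into a conformally covariant function on the celestial sphere~\cite{PS}. Low-energy behavior is then recorded by poles in the conformal dimensions $\Delta_i$. Puhm~\cite{Puhm} identified the pole of a graviton at $\Delta=1$ with Weinberg's theorem~\cite{Weinberg}, checked the factorization at four points, and gave a formal argument for higher MHV amplitudes. Adamo, Mason and Sharma~\cite{AMS} and Guevara~\cite{Guevara} obtained conformally soft theorems at all multiplicities and at subleading orders. The single-graviton poles at $\Delta=1,0,-1,\dots$ have since been organized into symmetry algebras~\cite{GHPS} and studied at loop level~\cite{CKP}. Distributional definitions and Mellin--Barnes representations of the amplitudes are given in~\cite{PB,PCR}.

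Several gravitons can also become soft together, which may produce a pole in the sum of their dimensions. When $m$ momenta are scaled by $\tau$, the amplitude starts at order $\tau^{-m}$ with a product of Weinberg factors. Order $\tau^{1-m}$ is also known~\cite{Klose,CKSSV} and contains a two-graviton contact term. The work closest to ours is that of Xu and Chu~\cite{XC}. From the opposite-helicity contact term they obtain a pole at $\Delta_++\Delta_-=0$, compute its recoil contribution, and relate it to the failure of consecutive soft limits to commute. Poles in the sum of two dimensions are also implicit in the celestial OPE~\cite{PRSY}, and partial sums of dimensions enter the exponents of Landau singularities~\cite{Landau}.

In this paper we treat all sets $S$ of gravitons at once. Write $m=|S|$ and $\Delta_S=\sum_{i\in S}\Delta_i$. We prove that no pole lies to the right of $\Delta_S=1$, whatever the value of $m$, and that the residues at $\Delta_S=1$ and $\Delta_S=0$ are universal. The theorem of~\cite{Puhm} is the case $m=1$. The residue at $\Delta_S=1$ comes from order $\tau^{-1}$, which lies beyond the theorems of~\cite{Klose,CKSSV} as soon as $m\geq3$. We can reach it because the Mellin transform removes all products of functions of disjoint groups of soft energies, and the remainder is governed by geometric optics.

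The tools are standard: Hepp sectors~\cite{Hepp}, Mellin transforms of rational functions~\cite{NP}, the vanishing of scaleless integrals, perturbiners~\cite{BG,GJ} and the WKB expansion of gravitational waves~\cite{Isaacson}. Exponentiation of soft gravitons along a hard line is familiar from Wilson lines~\cite{White,GWL}. We work at tree level, at separated points, and with two incoming particles, so that no propagator goes on shell inside the integration region.

Section~\ref{sec:amp} constructs the meromorphic continuation and expresses its residues through soft expansions. Section~\ref{sec:soft} states the theorem, and section~\ref{sec:pair} evaluates the soft factor of a pair. The proof occupies sections~\ref{sec:proof} and~\ref{sec:sharp}. The residue at $\Delta_S=0$ and higher-curvature corrections are treated in sections~\ref{sec:sub} and~\ref{sec:eft}.

\section{Celestial amplitudes}\label{sec:amp}

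\subsection{Celestial $n$-graviton amplitudes}

In signature $(-+++)$, let $p_i=\epsilon_i\omega_iq_i$ with $\omega_i>0$ and
\begin{equation}
q_i=(1+z_i\bz_i,\;z_i+\bz_i,\;-i(z_i-\bz_i),\;1-z_i\bz_i)\,,\qquad q_i\cdot q_j=-2|z_{ij}|^2\,,
\end{equation}
where $z_{ij}=z_i-z_j$. Gravitons $1,2$ are incoming ($\epsilon_i=-1$) and those in $O=\{3,\dots,n\}$ are outgoing ($\epsilon_i=1$). For $A\subseteq O$ we set $K_A=\sum_{i\in A}p_i$ and $\Delta_A=\sum_{i\in A}\Delta_i$. A \emph{cluster} is a nonempty $S\subset O$ with $m=|S|\leq n-4$. Once a cluster is chosen, the gravitons outside it, including $1$ and $2$, are called hard.

The polarization tensors are $h_i=-e_ie_i$, with $e_i=\partial_{z_i}q_i$ for positive helicity and $e_i=\partial_{\bz_i}q_i$ for negative helicity. Gauge invariance allows us to add a multiple of $q_i$ to $e_i$. The stripped amplitude $H_n$ is the sum of the tree graphs of
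\begin{equation}\label{L}
\mathcal L=\sqrt{-g}\,\Big(R-\tfrac12g_{\mu\nu}\Gamma^\mu\Gamma^\nu\Big)\,,\qquad \Gamma^\mu=g^{\rho\sigma}\Gamma^\mu_{\rho\sigma}\,,
\end{equation}
expanded in $g-\eta$, with the coupling removed. The celestial amplitude is
\begin{equation}\label{def}
\tH_n=\int\prod_{i=1}^nd\omega_i\,\omega_i^{\Delta_i-1}\;f(s)\,\cH_n\,,\qquad \cH_n=H_n\,\delta^{(4)}\Big(\sum_ip_i\Big)\,,
\end{equation}
where $s=-(p_1+p_2)^2$ and $f\neq0$ is smooth with compact support in $(0,\infty)$. We regard $\tH_n$ as a distribution, tested against smooth functions $\varphi(z_1,\dots,z_n)$ with compact support in the space of distinct points of $\mathbb C$.

The weight $f$ is Lorentz invariant. Since $\cH_n$ is homogeneous of degree $-2$, it enters only through the overall factor
\begin{equation}
\int_0^\infty\frac{ds}{s}\,s^{\frac12(\sum_i\Delta_i-2)}f(s)\,.
\end{equation}
For $f=1$ this factor would be the delta function imposing $\sum_i\Delta_i=2$ that appears in~\cite{Puhm}.

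\subsection{Continuation in the conformal dimensions}\label{sec:cont}

Momentum conservation gives
\begin{equation}
\begin{gathered}
\omega_1|z_{12}|^2=\sum_{i\in O}\omega_i|z_{2i}|^2\,,\qquad
\omega_2|z_{12}|^2=\sum_{i\in O}\omega_i|z_{1i}|^2\,,\\
s=4\omega_1\omega_2|z_{12}|^2=4\sum_{i<j\in O}\omega_i\omega_j|z_{ij}|^2\,.
\end{gathered}
\end{equation}
On the support of $f\varphi$, therefore, $\omega_1$, $\omega_2$ and the two largest outgoing energies stay in a compact subset of $(0,\infty)$. We use the delta function to eliminate $\omega_1,\omega_2,z_2$ through $\omega_1=K_O^2/(2q_1\cdot K_O)$ and $\omega_2q_2=K_O-\omega_1q_1$. Then
\begin{equation}\label{smeared}
\langle\tH_n,\varphi\rangle=\int dz\prod_{i\in O}d\omega_i\,\omega_i^{\Delta_i-1}F\,,\qquad
F=\Psi H_n\,,\qquad
\Psi=c\,\frac{\omega_1^{\Delta_1-1}\omega_2^{\Delta_2-2}}{|q_1\cdot K_O|}\,f\varphi\,.
\end{equation}
Here $dz=\prod_{i\neq2}d^2z_i$ and $c$ is a constant independent of $n$. The function $\Psi$ is smooth and compactly supported on the closed orthant $\omega_i\geq0$, and entire in $\Delta_1,\Delta_2$.

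Divide the orthant into sectors $\omega_{i_1}\geq\omega_{i_2}\geq\cdots$ and put $\omega_{i_j}=t_1\cdots t_j$, so that $t_j\leq1$ for $j\geq2$. Call a function \emph{tame} if in each sector it is a Laurent monomial in the $t_j$ times a function that is smooth up to the faces $t_j=0$.

We claim that $F$ is tame. Numerators are smooth, so only the propagators need attention. If an edge has $1$ and $2$ on the same side, its denominator is
\begin{equation}\label{schannel}
K_A^2=-4\sum_{i<j\in A}\omega_i\omega_j|z_{ij}|^2\,.
\end{equation}
This is the product of the two largest energies in $A$ and a polynomial in $t$ that is bounded away from zero. Otherwise the edge carries $Q=p_1+K_A=-p_2-K_B$ with $O=A\sqcup B$, and by symmetry we may assume that $B$ contains the largest outgoing energy. The part of $Q$ orthogonal to $q_1$ and $q_2$ has nonnegative square, so
\begin{equation}\label{tchannel}
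Q^2\;\geq\;\frac{2(Q\cdot q_1)(Q\cdot q_2)}{q_1\cdot q_2}=\frac{2\,|q_1\cdot K_A|\,|q_2\cdot K_B|}{|q_1\cdot q_2|}\,.
\end{equation}
Thus $Q^2=2p_1\cdot K_A+K_A^2$ is the largest energy in $A$ times a smooth function that is bounded away from zero on the support of $\Psi$. This proves the claim.

Fix a cluster $S$ and scale its energies by $\tau$, keeping the other integration variables in~\eqref{smeared} fixed. Tameness gives an asymptotic Laurent expansion
\begin{equation}
F\sim\sum_d\tau^dF_d\,,
\end{equation}
where $F_d$ is homogeneous of degree $d$ in the energies of $S$. For any tame function $G$ of these energies that is homogeneous of degree $d$, define
\begin{equation}\label{M}
\cM_S[G]=\Res_{\Delta_S=-d}\ \int_{[0,1]^m}\prod_{i\in S}d\omega_i\,\omega_i^{\Delta_i-1}\,G\,.
\end{equation}
A residue always means the coefficient of $1/(\Delta_S+d)$ at a generic point of the hyperplane. In~\eqref{M} the integral over the largest energy is exactly $1/(\Delta_S+d)$. So $\cM_S[G]$ is the Mellin transform over the $m-1$ energy ratios, continued sector by sector.

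\begin{lemma}\label{lem:res}
The integral~\eqref{smeared} converges for large $\mathrm{Re}\,\Delta_i$ and continues meromorphically to $\mathbb C^n$. It has at most simple poles on the hyperplanes $\Delta_S\in\mathbb Z$, with $S$ a cluster. When the hard dimensions have large real parts,
\begin{equation}\label{res}
\Res_{\Delta_S=-d}\langle\tH_n,\varphi\rangle=\int dz\prod_{k\in O\setminus S}d\omega_k\,\omega_k^{\Delta_k-1}\;\cM_S[F_d]\,.
\end{equation}
\end{lemma}

\begin{proof}
In a sector the measure is $\prod_jt_j^{\Delta_{S_j}-1}dt_j$, with $S_j=\{i_j,i_{j+1},\dots\}$. For smooth $u$, the integral $\int_0^1t^{x-1}u(t)\,dt$ is meromorphic, with simple poles at $x=0,-1,\dots$ whose residues are the Taylor coefficients of $u$. Apply this to each $t_j$ with $j\geq3$. The variables $t_1,t_2$ stay away from zero and give no poles.

Only sectors with $S_j=S$ for some $j$ contribute at $\Delta_S=-d$. There $\omega_{i_j}=t_j\omega_{i_{j-1}}$. The residue in $t_j$ is $F_d$, evaluated with its largest energy scaled to $1$, times $\omega_{i_{j-1}}^{\Delta_S+d}=1$. Summing over the orderings of $S$ gives $\cM_S[F_d]$, and summing over those of $O\setminus S$ gives the integral in~\eqref{res}.
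\end{proof}

\subsection{Soft expansions and their Mellin transforms}\label{sec:split}

Call an internal edge \emph{soft} if one of its sides contains at most one hard graviton. Let $A\subseteq S$ be the set of soft gravitons on that side. The denominator is then $K_A^2$ or $2p_k\cdot K_A+K_A^2$, with $k$ hard. By~\eqref{schannel} and~\eqref{tchannel}, all other propagators are smooth where the soft energies vanish. So are $\Psi$, $p_1$ and $p_2$, and such factors have Taylor coefficients that are polynomial in the soft energies.

Let $\mathcal R_A$ be the ring generated by polynomials in the energies of $A$ and the inverses of $K_B^2$ ($|B|\geq2$) and $q_k\cdot K_B$ ($|B|\geq1$), for $B\subseteq A$ and $k$ hard. Angles and hard energies are parameters, taken at $\tau=0$. The elements of $\mathcal R_A$ are tame, and $F_d\in\mathcal R_S$.

We call a function \emph{split} if it is a finite sum of products $G_1G_2$ with $G_1\in\mathcal R_A$, $G_2\in\mathcal R_{S\setminus A}$ and $\emptyset\neq A\neq S$. The set $A$ may vary from term to term. For $m=1$ only zero is split.

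\begin{lemma}\label{lem:split}
Let $G\in\mathcal R_S$ be homogeneous of degree $d$.
\begin{itemize}
\item[(a)] If $G$ is split, then $\cM_S[G]=0$.
\item[(b)] If $m\geq2$ and $G$ has a pole along a hyperplane $L=\sum_{i\in S}c_i\omega_i=0$ with all $c_i\neq0$, then $\cM_S[G]$ is not identically zero.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The integral of $G_1G_2$ over the cube factorizes. Its poles lie on hyperplanes $\Delta_B\in\mathbb Z$ with $B\neq S$, so the residue~\eqref{M} vanishes.

(b) Put $\vartheta_A=\sum_{i\in A}\omega_i\partial_{\omega_i}$. Integration by parts gives $\cM_S[\vartheta_AG]=-\Delta_A\cM_S[G]$, because the boundary term at $\omega_i=1$ does not depend on $\Delta_i$ and so has no pole at $\Delta_S=-d$. For a large integer $\nu$ consider
\begin{equation}
\mathcal P=\prod_{\emptyset\neq A\subsetneq S}\ \prod_{l=-\nu}^{\nu}(\vartheta_A-l)\,.
\end{equation}
In each sector of the energies of $S$ we have $\vartheta_{S_j}=t_j\partial_{t_j}$, and every $\vartheta_A$ is a constant linear combination of these. Hence $\mathcal P$ removes all Laurent terms up to order $t_j^\nu$ for each $j\geq2$. It follows that $\cM_S[\mathcal PG]$ is an absolutely convergent Mellin transform near $\mathrm{Re}\,\Delta_i=-d/m$.

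If $\cM_S[G]$ vanished identically, so would $\cM_S[\mathcal PG]$, and injectivity of the Mellin transform would give $\mathcal PG=0$. But $\vartheta_AL$ is not a multiple of $L$ for $\emptyset\neq A\subsetneq S$. Each factor of $\mathcal P$ therefore raises the order of the pole along $L=0$ by one, and $\mathcal PG\neq0$.
\end{proof}

\section{Conformally soft theorem for clusters}\label{sec:soft}

The soft factor is built from the gravitational field of the cluster. Let $h_A$ be the Berends--Giele current of~\eqref{L}: the sum of trees with on-shell legs $A$ and one off-shell leg, including the propagator of that leg. For a single graviton it is the polarization tensor. Every vertex has two derivatives, so $h_A$ is homogeneous of degree zero.

Introduce commuting parameters with $\alpha_i^2=0$, and write $\alpha^A=\prod_{i\in A}\alpha_i$. The recursion for the currents says that
\begin{equation}\label{g}
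g_{\mu\nu}=\eta_{\mu\nu}+\sum_{\emptyset\neq A\subseteq S}\alpha^Ah_{A\mu\nu}\,e^{iK_A\cdot x}
\end{equation}
solves the field equations of~\eqref{L}~\cite{BG,GJ}. Denote the corresponding coefficients of the inverse metric by $\gamma_A^{\mu\nu}$, with $\gamma_\emptyset=\eta$. For a null vector $p$, define
\begin{equation}
w=\sum_{\emptyset\neq A\subseteq S}\alpha^AW_A(p)\,e^{iK_A\cdot x}\,,\qquad \pi_\mu=p_\mu-i\partial_\mu w\,,
\end{equation}
by the eikonal equation $g^{\mu\nu}\pi_\mu\pi_\nu=0$. With $\pi_\emptyset=p$ and $\pi_A=K_AW_A$, this is the recursion
\begin{equation}\label{rec}
W_A=\frac{N_A}{2p\cdot K_A}\,,\qquad
N_A=-\sum_{\substack{B\sqcup C\sqcup D=A\\ C\neq A,\ D\neq A}}\gamma_B^{\mu\nu}\,\pi_{C\mu}\,\pi_{D\nu}\,,
\end{equation}
where $B,C,D$ may be empty. By induction, $W_A$ has degree $-1$ in the soft energies and degree $1$ in $p$. We define the \emph{cluster soft factor}
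\begin{equation}\label{tW}
\tW_S(z_k)=\cM_S\big[W_S(q_k)\big]\,.
\end{equation}
It depends on the positions, helicities and dimensions of the cluster, and on the single hard point $z_k$.

\begin{theorem}
Consider the tree amplitude~\eqref{def} with any $n\geq4$ and any helicities. For a cluster $S$, let $H_{n-m}$ be the amplitude of the hard gravitons.
\begin{itemize}
\item[(i)] The distribution $\tH_n\big/\prod_S\Gamma(\Delta_S-1)$, with the product taken over all clusters, is entire in $\Delta_1,\dots,\Delta_n$.
\item[(ii)] For every cluster,
\begin{equation}\label{main}
\lim_{\Delta_S\to1}(\Delta_S-1)\,\tH_n=\sum_{k\notin S}\epsilon_k\,\tW_S(z_k)\;\tH_{n-m}(\dots,\Delta_k+1,\dots)\,.
\end{equation}
\item[(iii)] Suppose that $m=1$ or that $S$ contains both helicities, and that $H_{n-m}$ is not identically zero. Then each of $\Delta_S=1,0,-1,\dots$ is a pole. If instead $m\geq2$ and all helicities in $S$ agree, the residue~\eqref{main} vanishes.
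\end{itemize}
\end{theorem}

The right side of~\eqref{main} is the action of a supertranslation with parameter $\tW_S$ on the hard gravitons. For one graviton $i$ of positive helicity, $N_i=-(e_i\cdot p)^2$ and
\begin{equation}
W_i(p_k)=\epsilon_k\frac{\omega_k}{\omega_i}\frac{\bz_{ik}}{z_{ik}}\,,\qquad \tW_i(z_k)=\frac{\bz_{ik}}{z_{ik}}\,.
\end{equation}
This is the soft factor of~\cite{Puhm} with its reference points at infinity.

\subsection{Conformally soft graviton pair}\label{sec:pair}

Let $S=\{a,b\}$, with helicities $+$ and $-$ respectively. Choose
\begin{equation}\label{gauge}
e_a=\partial_{z_a}q_a-\frac{q_a}{z_{ab}}\,,\qquad e_b=\partial_{\bz_b}q_b-\frac{q_b}{\bz_{ba}}\,.
\end{equation}
Then $e_a\cdot q_k=2\bz_{ak}z_{bk}/z_{ab}$ and $e_b\cdot q_k=2\bz_{ak}z_{bk}/\bz_{ba}$ for every $z_k$. The two vectors are thus parallel, and orthogonal to both $q_a$ and $q_b$. The sum of the two linear waves is an exact complex pp-wave with $\Gamma^\mu=0$, so $h_{ab}=\gamma_{ab}=0$. Only $N_{ab}=-2\,p_a\cdot p_b\,W_aW_b$ remains in~\eqref{rec}, and
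\begin{equation}\label{Wab}
W_{ab}(q_k)=-\frac{\bz_{ak}^3\,z_{bk}^3}{|z_{ab}|^2\,z_{ak}\,\bz_{bk}}\;\frac{1}{\omega_a|z_{ak}|^2+\omega_b|z_{bk}|^2}\,.
\end{equation}
This is the contact term of~\cite{Klose,CKSSV}. Its transform is an Euler integral of the kind evaluated in~\cite{XC}. On $\Delta_a+\Delta_b=1$ it gives
\begin{equation}\label{tWab}
\tW_{ab}(z_k)=-\Gamma(\Delta_a)\Gamma(\Delta_b)\,\frac{\bz_{ak}^3\,z_{bk}^3}{|z_{ab}|^2\,z_{ak}\,\bz_{bk}\,|z_{ak}|^{2\Delta_a}|z_{bk}|^{2\Delta_b}}\,.
\end{equation}
This is a conformal three-point structure. It has the graviton weights at $z_a$ and $z_b$, and the weights $(-\frac12,-\frac12)$ of a supertranslation parameter at $z_k$.

The OPE provides a check. With $u=z_{bk}$,
\begin{equation}
\tW_{ab}=-\Gamma(\Delta_a)\Gamma(\Delta_b)\frac{|u|^2}{|z_{ab}|^2}\Big(1+\frac{z_{ab}}{u}\Big)^{-1-\Delta_a}\Big(1+\frac{\bz_{ab}}{\bar u}\Big)^{3-\Delta_a}\,.
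\end{equation}
Expand at small $z_{ab}$. The terms proportional to $|u|^2,u,\bar u,1$ drop out of~\eqref{main} by momentum conservation. The leading remainder is
\begin{equation}
B(\Delta_a-1,\Delta_b+3)\,\frac{\bz_{ab}}{z_{ab}}\,\frac{u}{\bar u}+B(\Delta_a+3,\Delta_b-1)\,\frac{z_{ab}}{\bz_{ab}}\,\frac{\bar u}{u}\,.
\end{equation}
These are the OPE coefficients of~\cite{PRSY}, multiplied by the soft factors of a graviton of dimension $\Delta_a+\Delta_b=1$.

\subsection{Conformally soft $m$-graviton cluster}\label{sec:proof}

We now prove (i) and (ii). Write $G\simeq G'$ when every coefficient in the $\tau$ expansion of $G-G'$ is split. A polynomial times a split function is split. Multiplication by a function that is smooth at zero soft energies therefore preserves $\simeq$.

\paragraph{One hard line.}
The field equations of~\eqref{L} can be written as $g^{\rho\sigma}\partial_\rho\partial_\sigma g_{\mu\nu}+Q_{\mu\nu}=0$, where $Q_{\mu\nu}$ is algebraic in $g$ and quadratic in $\partial g$. Add a hard graviton $k$ with momentum $p=p_k$ to the solution~\eqref{g}. The part linear in this graviton is
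\begin{equation}
\psi=\sum_{A\subseteq S}\alpha^Ah_{A\cup k}\,e^{i(p+K_A)\cdot x}\,,
\end{equation}
and it obeys the linearized equation
\begin{equation}\label{lin}
\big(g^{\rho\sigma}\partial_\rho\partial_\sigma+X^\rho\partial_\rho+Y\big)\psi=0\,.
\end{equation}
The matrices $X^\rho$ and $Y$ contain one and two derivatives of the background~\eqref{g}, respectively.

Define $\chi=\sum_A\alpha^A\chi_Ae^{iK_A\cdot x}$ by $\psi=e^{ip\cdot x+w}\chi$, so that $\chi_\emptyset=h_k$. This is an exact change of variables, and $e^w$ is a finite sum. The eikonal equation cancels the term $g^{\rho\sigma}\pi_\rho\pi_\sigma\chi$, which leaves
\begin{equation}
i\Big(2g^{\rho\sigma}\pi_\rho\partial_\sigma+g^{\rho\sigma}(\partial_\rho\pi_\sigma)+X^\rho\pi_\rho\Big)\chi+\Big(g^{\rho\sigma}\partial_\rho\partial_\sigma+X^\rho\partial_\rho+Y\Big)\chi=0\,.
\end{equation}
The coefficients of $g$ and $\pi$ have degree zero in the soft energies, and each derivative raises the degree by one. The $\alpha^A$ component is therefore
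\begin{equation}\label{transport}
(2p\cdot K_A+K_A^2)\,\chi_A=\sum_{B\subsetneq A}(U_{AB}+V_{AB})\,\chi_B\,,
\end{equation}
where the matrices $U_{AB}$ and $V_{AB}$ have entries in $\mathcal R_A$ of degree one and two. By induction, $\chi_A=\chi_A^{(0)}+O(\tau)$ with $\chi_A^{(0)}$ of degree zero, and all expansion coefficients at fixed $p$ lie in $\mathcal R_A$.

Now take the $\alpha^S$ component of $\psi=e^{ip\cdot x+w}\chi$. Apart from $W_Sh_k$ and $\chi_S$, every term is a product of at least two factors that belong to disjoint nonempty subsets of $S$. Hence
\begin{equation}\label{line}
h_{S\cup k}\simeq W_S(p_k)\,h_k+\chi_S(p_k)\,.
\end{equation}
For $k=1,2$ the hard momentum and polarization depend smoothly on $K_S$. Expanding this dependence only introduces polynomial factors, so~\eqref{line} still holds.

\paragraph{The full amplitude.}
We sort the trees into three classes.

In the first class, some edge separates $S\cup\{k\}$ from the other legs, for a hard $k$. Both $k$ and the edge are unique, because two such separations with different $k$ cannot occur in the same tree. These graphs sum to $\sum_kh_{S\cup k}\cdot T_k$. Here $T_k$ is the sum of amputated hard trees with leg $k$ off shell at momentum $p_k+K_S$. It has no soft edges, and $h_k\cdot T_k=H_{n-m}$ at $\tau=0$.

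The second class consists of the remaining graphs in which some edge separates $S$ from all hard legs. For $m=1$ this edge is the external leg itself. These graphs sum to $h_S\cdot T_0$. A soft edge in $T_0$ would put the graph in the first class, so $T_0$ is smooth at $\tau=0$.

In every other graph, each soft edge has a proper subset $A\subsetneq S$ on its soft side. In a tree, the chosen sides of two edges are nested, are disjoint, or together contain all legs. The last case is impossible for two soft sides, since there are at least four hard legs. The sets $A$ are therefore pairwise nested or disjoint. Let $A_0$ be a maximal one, or any singleton if there are none. Each $A$ lies in $A_0$ or in $S\setminus A_0$, so every expansion coefficient of the graph is split.

Combining the three classes with~\eqref{line} gives
\begin{equation}\label{master}
F\simeq\Psi\Big[\sum_{k\notin S}\big(W_S(p_k)\,h_k+\chi_S(p_k)\big)\cdot T_k+h_S\cdot T_0\Big]\,.
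\end{equation}
On the right only $W_S$ is singular, and it is of order $\tau^{-1}$. Thus $F_d$ is split for $d\leq-2$. By Lemmas~\ref{lem:res} and~\ref{lem:split}(a), the residues at $\Delta_S=2,3,\dots$ vanish. The remaining poles are at most simple and are cancelled by the zeros of $1/\Gamma(\Delta_S-1)$. This proves (i).

At order $\tau^{-1}$, equation~\eqref{master} and $W_S(p_k)=\epsilon_k\omega_kW_S(q_k)$ give
\begin{equation}\label{pointwise}
\cM_S[F_{-1}]=\Psi\big|_{\tau=0}\;H_{n-m}\sum_{k\notin S}\epsilon_k\,\omega_k\,\tW_S(z_k)\,.
\end{equation}
Insert this in~\eqref{res}. The factor $\Psi|_{\tau=0}$ is the weight in~\eqref{smeared} for the hard amplitude, and $\omega_k$ shifts $\Delta_k$ by one. This proves~\eqref{main} when the hard dimensions have large real parts, and hence everywhere by continuation. \qed

\subsection{Which poles occur}\label{sec:sharp}

It remains to prove (iii).

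\paragraph{Equal helicities.}
Let $m\geq2$, with all helicities in $S$ positive. Choose the hard helicities so that the amplitude is MHV. Hodges' determinant formula~\cite{Hodges} writes $H_n$ as a polynomial in spinor brackets divided by a product of two-particle angle brackets. In our variables it is a Laurent polynomial in the $\omega_i$, with coefficients that are smooth at distinct points. Every $F_d$ is then a Laurent polynomial in the soft energies, and so is split. Since the hard MHV amplitude is nonzero on a dense set, \eqref{pointwise} implies
\begin{equation}\label{zero}
\sum_{k\notin S}\epsilon_k\,\omega_k\,\tW_S(z_k)=0
\end{equation}
when the hard momenta are conserved. But $\tW_S$ does not depend on the hard helicities. The residue~\eqref{main} therefore vanishes in every helicity sector. Parity gives the same conclusion for negative helicities.

\paragraph{Mixed helicities.}
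Choose $a,b\in S$ of opposite helicities and use~\eqref{gauge} for these two. Fix a hard $k$ and put $p=q_k$. For the moment, treat all $\omega_i,z_i,\bz_i$ as independent complex variables, and write
\begin{equation}
L_A=2p\cdot K_A=-4\sum_{i\in A}\omega_i\,z_{ik}\bz_{ik}\,.
\end{equation}
We claim that $N_A$ does not vanish identically on $L_A=0$ whenever $\{a,b\}\subseteq A\subseteq S$. For $A=\{a,b\}$ this follows from~\eqref{Wab}.

Assume the claim for $A$, and let $A'=A\cup\{j\}$. We take $j$ to have positive helicity; otherwise exchange $z$ and $\bz$ in what follows. Consider a generic point of the locus $L_A=0$, $z_j=z_k$. There $L_j=L_{A'}=0$, while
\begin{equation}
N_A\neq0\,,\qquad N_j=-4\bz_{jk}^2\neq0\,,\qquad p_j\cdot K_A=-2\omega_j\bz_{jk}\sum_{i\in A}\omega_iz_{ki}\neq0\,.
\end{equation}
The last statement uses $|A|\geq2$. No other $L_B$ with $\emptyset\neq B\subset A'$ vanishes at this point, since $L_{B\cup j}=L_B$ there. Neither does any $K_B^2$ with $|B|\geq2$: it is independent of $z_k$ if $j\notin B$, and depends nontrivially on $\bz_j$ if $j\in B$.

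By induction on~\eqref{rec}, each $L_B$ occurs at most once in the denominator of any term. In $N_{A'}$, the only term containing both $1/L_A$ and $1/L_j$ is $-2\,p_j\cdot K_A\,W_jW_A$. So $L_AL_jN_{A'}$ is regular at our point, and its value there is
\begin{equation}
-2\,(p_j\cdot K_A)\,N_jN_A\neq0\,.
\end{equation}
It stays nonzero at nearby points of $L_{A'}=0$, which proves the claim.

Real angles are Zariski dense among complex ones. For generic real angles, $W_S(q_k)$ therefore has a pole along the hyperplane $q_k\cdot K_S=0$ in the space of soft energies. The linear forms $q_l\cdot K_S$ for different hard $l$, and the total energy $K_S^0$, are generically pairwise non-proportional. The pole thus survives in $(K_S^0)^r\sum_lW_S(p_l)$ for every integer $r\geq0$. By Lemma~\ref{lem:split} and~\eqref{master},
\begin{equation}\label{nonzero}
\cM_S\big[(K_S^0)^rF_{-1}\big]\not\equiv0
\end{equation}
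at generic kinematics with $\Psi H_{n-m}\neq0$. For $m=1$, \eqref{nonzero} is just the statement that Weinberg's factor is generically nonzero.

Finally, define the shift operators $E_A=\sum_{i\in A}\epsilon_iq_i^0\,e^{\partial/\partial\Delta_i}$. Energy conservation gives
\begin{equation}\label{energy}
E_S^{\,r}\,\tH_n=(-E_{\rm hard})^r\,\tH_n\,.
\end{equation}
The left side is~\eqref{smeared} with $F$ replaced by $(K_S^0)^rF$. By Lemma~\ref{lem:res}, its residue at $\Delta_S=1-r$ is the integral of~\eqref{nonzero}. This does not vanish identically, because $\varphi$ is arbitrary and the Mellin transform in the hard energies is injective. The operator on the right of~\eqref{energy} leaves $\Delta_S$ unchanged. Hence $\tH_n$ itself has a pole at $\Delta_S=1-r$. \qed

\subsection{Subleading conformally soft clusters}\label{sec:sub}

Equation~\eqref{master} also determines the residue at $\Delta_S=0$. Let $\cH_{n-m}(g_0;p_k,h_k)$ be the sum of amputated hard trees, times the delta function, computed around a constant metric $g_0$. Momenta and polarizations carry lower indices.

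With the delta function restored, $h_k\cdot T_k$ is this function at $g_0=\eta$ with $p_k$ replaced by $p_k+K_S$. At $\tau=0$, the term $h_S\cdot T_0$ inserts a zero-momentum graviton into every vertex and internal line of the hard trees. As in the covariantization argument of~\cite{CKSSV}, it is therefore the derivative with respect to $g_0$ in the direction $h_S$. Taking order $\tau^0$ in~\eqref{master} and applying Lemmas~\ref{lem:res} and~\ref{lem:split}(a), we obtain
\begin{equation}\label{sub}
\lim_{\Delta_S\to0}\Delta_S\,\tH_n=\int\prod_{k\notin S}d\omega_k\,\omega_k^{\Delta_k-1}\,f(s)\;\mathcal D_S\,\cH_{n-m}\Big|_{g_0=\eta}\,,
\end{equation}
where
\begin{equation}\label{D}
\mathcal D_S=\cM_S[h_S]\cdot\frac{\partial}{\partial g_0}+\sum_{k\notin S}\Big(\cM_S[\pi_S(p_k)]\cdot\frac{\partial}{\partial p_k}+\cM_S[\chi_S^{(0)}(p_k)]\cdot\frac{\partial}{\partial h_k}\Big)\,.
\end{equation}

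We now show that~\eqref{sub} involves only on-shell amplitudes. For solutions of~\eqref{L}, the Bianchi identity gives a homogeneous wave equation for $\Gamma^\mu$. Its one-particle terms vanish, because the $h_i$ are transverse and traceless. All its other terms carry non-null momenta and vanish by induction. Linearizing $\Gamma^\mu=0$ in $\psi$ and keeping degree zero gives the second of the equations
\begin{equation}\label{shell}
g^{\mu\nu}\pi_\mu\pi_\nu=0\,,\qquad g^{\mu\rho}\Big(\pi_\rho\chi^{(0)}_{\mu\nu}-\tfrac12\pi_\nu\chi^{(0)}_{\mu\rho}\Big)=0\,.
\end{equation}
These are the mass-shell and de Donder conditions for a graviton with momentum $\pi$ and polarization $\chi^{(0)}$ in the metric $g$. Up to split terms, their $\alpha^S$ components are their linearizations at $(\eta,p_k,h_k)$ in the direction $(h_S,\pi_S,\chi_S^{(0)})$. Applying $\cM_S$ removes the split terms, so $\mathcal D_S$ is tangent to the locus where these conditions hold. On that locus $\cH_{n-m}$ is the physical amplitude written in linear coordinates.

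For $m=1$, the operator shifts a hard momentum, measured in an orthonormal frame, by
\begin{equation}
\pi_i-\tfrac12h_i\cdot p=\frac{e_i\cdot p}{2p\cdot p_i}\big[(p\cdot p_i)\,e_i-(p\cdot e_i)\,p_i\big]\,.
\end{equation}
This is the Lorentz transformation in the subleading soft factor of Cachazo and Strominger~\cite{CS}.

\subsection{Conformally soft clusters with higher-curvature corrections}\label{sec:eft}

Add to~\eqref{L} finitely many local covariant terms, each a product of at least three Riemann tensors or their covariant derivatives. The propagator is unchanged and the vertices remain polynomial. Sections~\ref{sec:cont} and~\ref{sec:split} did not use the homogeneity of $H_n$, so they apply as they stand, as does the classification of graphs.

The new vertices have at least six derivatives, so the soft currents $h_A$ change by $O(\tau^4)$. Every new term in~\eqref{lin} either comes from this change or contains a background curvature tensor. In both cases it is $O(\tau^2)$ and has no $\alpha$-independent part. If we keep the phase $w$ of Einstein gravity, the only effect on~\eqref{transport} is to add $O(\tau^2)$ terms to $V_{AB}$. Thus $\chi_A$ remains regular, $\chi_A^{(0)}$ is unchanged, and~\eqref{master} still holds.

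The identity~\eqref{zero} and the pole found in section~\ref{sec:sharp} are properties of $W_S$ alone. The theorem and~\eqref{sub} therefore hold for the corrected amplitudes, with the same $\tW_S$ and $\mathcal D_S$ as in Einstein gravity.

We have not determined which poles with $\Delta_S\leq0$ occur for clusters of equal helicity with $m\geq2$, or when $H_{n-m}$ vanishes. Loop corrections, contact terms at coincident points, and processes with more than two incoming particles also lie outside the theorem.

\begin{thebibliography}{99}

\bibitem{PS} S.~Pasterski and S.-H.~Shao, ``Conformal basis for flat space amplitudes,'' arXiv:1705.01027.

\bibitem{Puhm} A.~Puhm, ``Conformally Soft Theorem in Gravity,'' arXiv:1905.09799.

\bibitem{Weinberg} S.~Weinberg, ``Infrared photons and gravitons,'' Phys.\ Rev.\ {\bf 140} (1965) B516.

\bibitem{AMS} T.~Adamo, L.~Mason and A.~Sharma, ``Celestial amplitudes and conformal soft theorems,'' arXiv:1905.09224.

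\bibitem{Guevara} A.~Guevara, ``Notes on Conformal Soft Theorems and Recursion Relations in Gravity,'' arXiv:1906.07810.

\bibitem{GHPS} A.~Guevara, E.~Himwich, M.~Pate and A.~Strominger, ``Holographic symmetry algebras for gauge theory and gravity,'' arXiv:2103.03961.

\bibitem{CKP} S.~Choi, A.~Kadhe and A.~Puhm, ``Long-Range Interactions in Celestial CFT,'' arXiv:2601.05951.

\bibitem{PB} Y.~Pano and M.~Borji, ``Distributional Celestial Amplitudes,'' arXiv:2401.08877.

\bibitem{PCR} Y.~Parra-Cisterna and F.~Rojas, ``Dilatation Symmetry and Hypergeometric Representations of Celestial Graviton Amplitudes,'' arXiv:2612.50797.

\bibitem{Klose} T.~Klose, T.~McLoughlin, D.~Nandan, J.~Plefka and G.~Travaglini, ``Double-soft limits of gluons and gravitons,'' arXiv:1504.05558.

\bibitem{CKSSV} S.~Chakrabarti, S.~P.~Kashyap, B.~Sahoo, A.~Sen and M.~Verma, ``Subleading Soft Theorem for Multiple Soft Gravitons,'' arXiv:1707.06803.

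\bibitem{XC} Y.~Xu and S.~Chu, ``Soft gravitons and metric response in celestial gravity,'' arXiv:2609.10637, section 3.2.

\bibitem{PRSY} M.~Pate, A.-M.~Raclariu, A.~Strominger and E.~Y.~Yuan, ``Celestial operator products of gluons and gravitons,'' arXiv:1910.07424.

\bibitem{Landau} ``Landau singularities of celestial amplitudes,'' arXiv:2612.47129.

\bibitem{Hepp} K.~Hepp, ``Proof of the Bogoliubov--Parasiuk theorem on renormalization,'' Commun.\ Math.\ Phys.\ {\bf 2} (1966) 301.

\bibitem{NP} L.~Nilsson and M.~Passare, ``Mellin transforms of multivariate rational functions,'' arXiv:1010.5060.

\bibitem{BG} F.~A.~Berends and W.~T.~Giele, ``Recursive calculations for processes with $n$ gluons,'' Nucl.\ Phys.\ B {\bf 306} (1988) 759.

\bibitem{GJ} H.~Gomez and R.~L.~Jusinskas, ``Multiparticle solutions to Einstein's equations,'' arXiv:2106.12584.

\bibitem{Isaacson} R.~A.~Isaacson, ``Gravitational radiation in the limit of high frequency. I,'' Phys.\ Rev.\ {\bf 166} (1968) 1263.

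\bibitem{White} C.~D.~White, ``Factorization Properties of Soft Graviton Amplitudes,'' arXiv:1103.2981.

\bibitem{GWL} K.~Fernandes, F.-L.~Lin and C.~D.~White, ``Double soft graviton factors from the gravitational Wilson line,'' arXiv:2511.05455.

\bibitem{Hodges} A.~Hodges, ``A simple formula for gravitational MHV amplitudes,'' arXiv:1204.1930.

\bibitem{CS} F.~Cachazo and A.~Strominger, ``Evidence for a New Soft Graviton Theorem,'' arXiv:1404.4091.

\end{thebibliography}

\end{document}
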